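\documentclass[a4paper,12pt]{article}
\usepackage[text={6.5in,8.4in},centering]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\Norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of the comparison principle and strict positivity
for nonlinear stochastic fractional heat equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the weak and strong comparison principles of Chen and Kim for the stochastic fractional heat equation on $\R$, with a Lipschitz coefficient and measures as initial data. The main observation is that the difference of two solutions is a conditional expectation of the parabolic Anderson model. Its sign and its negative moments are therefore controlled by the linear equation, which we treat by Gaussian concentration. The same argument shows that the minimum of the difference over a compact set falls below a small $\epsilon$ with probability at most $\exp(-B|\log\epsilon|^2)$. This improves both quantitative estimates of Chen and Kim.
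\end{abstract}

\section{Introduction}

An evolution equation obeys a comparison principle if it preserves the order of its initial conditions. This paper concerns the sample-path form of that property for
\begin{equation}\label{E:SHE}
\begin{cases}
\left(\dfrac{\partial}{\partial t}-{}_xD^a_\delta\right)u(t,x)=\rho(u(t,x))\,\dot W(t,x), & t\in\R_+^*:=\;]0,\infty[\,,\ x\in\R,\\
u(0,\cdot)=\mu .
\end{cases}
\end{equation}
Here ${}_xD^a_\delta$ is the fractional derivative of order $a\in\;]1,2]$ and skewness $\delta$, with $|\delta|\le 2-a$, and $\dot W$ is a space-time white noise. The function $\rho$ has a Lipschitz constant $L>0$. For every such $a$ and $\delta$, we call the case $\rho(u)=\lambda u$ the \emph{parabolic Anderson model} with parameter $\lambda$.

For $a=2$ and function-valued data, comparison and strict positivity go back to Mueller \cite{Mueller} and Shiga \cite{Shiga}, and lower tail estimates were obtained in \cite{MN,CJK}. Chen and Kim \cite{CK} extended these results to \eqref{E:SHE} with measure-valued data. Their proof has two parts. For the weak principle, the operator and the noise are regularized, the new equation is handled by It\^o's formula, and its solution is shown to converge. For the strong principle, a lower bound is carried through many short time steps by a large deviation estimate and the Markov property. The extensions to $\R^d$ \cite{CH} and to metric measure spaces \cite{FSY} also rest on this iteration. Another proof of the weak principle, through equations on bounded intervals, is in \cite{DS}.

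More direct methods exist for the parabolic Anderson model. Nonnegativity comes from a Feynman--Kac formula \cite{BC}. Moreno Flores \cite{MF} derived strict positivity from a concentration argument of Talagrand, which Carmona and Hu \cite{CaHu} had adapted to directed polymers. Hu and L\^e \cite{HL} treated more general Gaussian noises. For strictly positive data there is also a pathwise proof \cite{GP}. The concentration argument uses that the logarithm of the solution is a convex function of the noise, which is not available for general $\rho$. We show that the nonlinear case nevertheless reduces to the linear one.

To state the results, let $\calM_a^*(\R)$ be the class of signed Borel measures $\mu$ such that
\[
\sup_{y\in\R}\int_\R\frac{|\mu|(\ud x)}{1+|x-y|^{1+a}}<\infty\quad\text{if $a<2$},
\qquad
\int_\R e^{-cx^2}|\mu|(\ud x)<\infty\ \text{ for all $c>0$}\quad\text{if $a=2$}.
\]
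We write $\mu_1\le\mu_2$ if $\mu_2-\mu_1$ is nonnegative, and $\mu_1<\mu_2$ if it is also nonzero. Solutions are always taken in their continuous versions on $\R_+^*\times\R$ (see Section \ref{S:Pre}). The first two theorems are \cite[Theorems 1.1 and 1.3]{CK}. In both, $u_1$ and $u_2$ solve \eqref{E:SHE} with the same noise and with data $\mu_1,\mu_2\in\calM_a^*(\R)$.

\begin{theorem}[Weak comparison principle]\label{T:Weak}
If $\mu_1\le\mu_2$, then almost surely $u_1\le u_2$ everywhere on $\R_+^*\times\R$.
\end{theorem}

\begin{theorem}[Strong comparison principle]\label{T:Strong}
If $\mu_1<\mu_2$, then almost surely $u_1<u_2$ everywhere on $\R_+^*\times\R$.
\end{theorem}

The third theorem sharpens \cite[Theorem 1.4]{CK}.

\begin{theorem}[Strict positivity]\label{T:Rates}
Let $\rho(0)=0$, and let $u$ solve \eqref{E:SHE} with $\mu\in\calM_a^*(\R)$. Assume one of the following:
\begin{enumerate}
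\item[(1)] $\mu>0$, and $K$ is a compact subset of $\R_+^*\times\R$;
\item[(2)] $\mu$ has a continuous density $f\ge0$, and $K=\;]0,T]\times D$, where $T>0$ and $D$ is a compact subset of $\{f>0\}$.
\end{enumerate}
Then there is a constant $B>0$ such that, for all sufficiently small $\epsilon>0$,
\begin{equation}\label{E:Rate}
P\Big(\inf_K u<\epsilon\Big)\le\exp\left(-B|\log\epsilon|^2\right).
\end{equation}
\end{theorem}

With $\ell=|\log\epsilon|$, the exponents in \cite{CK} are $\ell^{1-1/a}(\log\ell)^{2-1/a}$ in case (1) and $(\ell\log\ell)^{2-1/a}$ in case (2). Both are $o(\ell^2)$, so \eqref{E:Rate} gives those estimates for small $\epsilon$, with any prescribed constants. We do not claim that the power $2$ is optimal. For the linear equation with $a=2$ and flat data, the exact power at a single point is $5/2$ \cite{Pu}.

All three theorems follow from the next two. The first is the main point of the paper.

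\begin{theorem}\label{T:Rep}
Let $u_1,u_2$ solve \eqref{E:SHE} with data $\mu_1,\mu_2\in\calM_a^*(\R)$. On an extension of the probability space there is a space-time white noise $\widetilde W$ with the following property. If $U$ is the parabolic Anderson model with parameter $L$, noise $\widetilde W$ and data $\mu_2-\mu_1$, then for each $t>0$ and $x\in\R$,
\[
u_2(t,x)-u_1(t,x)=\E\left[U(t,x)\mid W\right]\quad\text{a.s.}
\]
\end{theorem}

To construct $\widetilde W$, we complete a martingale with bounded volatility to a Gaussian one by adding independent noise. This device is classical for diffusions; compare Hajek \cite{Hajek}. For linear $\rho$ the identity reduces to Mehler's formula, which L\^e \cite{Le} used to compare moments; see also \cite[Appendix B]{BCC}. Inequalities between expectations for different coefficients $\rho$ were proved in \cite{JKM,CK2} by approximation with interacting diffusions. We have not found Theorem \ref{T:Rep}, or its use for pathwise comparison, in the literature.

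The second result bounds the negative moments of the linear equation by a second moment. Let $J_0$ denote the solution to \eqref{E:SHE} with $\rho\equiv0$.

\begin{theorem}\label{T:PAM}
Let $U_\lambda$ be the parabolic Anderson model with parameter $\lambda>0$ and data $\mu\in\calM_a^*(\R)$, $\mu>0$. Fix $t>0$ and $x\in\R$, and set
\[
\Theta=\Theta(t,x):=\E\left[U_{\sqrt2\lambda}(t,x)^2\right]\big/J_0(t,x)^2 .
\]
Then $U_\lambda(t,x)>0$ a.s., and for all $p>0$,
\[
\E\left[U_\lambda(t,x)^{-p}\right]\le 4^{p+1}\,\Theta\, e^{16\Theta p^2}J_0(t,x)^{-p}.
\]
\end{theorem}

The method for Theorem \ref{T:PAM} is that of Talagrand and of \cite{CaHu,MF,HL}, and we give the proof in full. As in the theory of Gaussian multiplicative chaos \cite{Ber}, we pass to finite dimensions by conditioning, so there is no approximation error to estimate. Altogether, the argument needs no regularized equation, no smoothing of the data and no iteration over time steps. Apart from textbook tools, it uses only the well-posedness theory recalled below, which says nothing about the sign of solutions.

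Section \ref{S:Pre} collects the preliminaries. Sections \ref{S:Weak}--\ref{S:Rates} deduce Theorems \ref{T:Weak}--\ref{T:Rates} from Theorems \ref{T:Rep} and \ref{T:PAM}. These two are proved in Sections \ref{S:Rep} and \ref{S:PAM}, using Section \ref{S:Pre} alone. The Appendix contains a routine moment estimate.

\section{Notation and some preliminaries}\label{S:Pre}

We write $\Norm{\cdot}_q$ for the norm of $L^q(\Omega)$, and $C$ for a finite constant that may change from line to line. The fundamental solution of \eqref{E:SHE} is
\begin{equation}\label{E:G}
G(t,x)=\frac1{2\pi}\int_\R\ud\xi\,\exp\left(i\xi x-t|\xi|^ae^{-i\delta\pi\,\mathrm{sgn}(\xi)/2}\right).
\end{equation}
It is the density at time $t$ of a stable L\'evy process $S$, which we realize on a separate space with expectation $\bE$. The variable $S_t$ has the law of $t^{1/a}S_1$, and $\bE|S_1|<\infty$. Let $\bG(t)$ be convolution with $G(t,\cdot)$, with $\bG(0)$ the identity. These operators form a semigroup, and $J_0(t,\cdot)=\bG(t)\mu$.

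The bounds $|\partial_x^nG(1,x)|\le C/(1+|x|^{1+n+a})$ for $n=0,1$ (see \cite[Lemma 4.1]{CD2}) give, by scaling,
\begin{equation}\label{E:Gbd}
G(t,x)+t\,|\nabla_{t,x}G(t,x)|\le\frac{C_T\,t^{-1/a}}{1+|x|^{1+a}},\qquad 0<t\le T .
\end{equation}
The function $J_0$ is locally Lipschitz on $\R_+^*\times\R$, by \eqref{E:Gbd} if $a<2$ and by the Gaussian form of $G$ if $a=2$. Since $a>1$ and $|\delta|<1$, the integral \eqref{E:G} is an entire function of $x$, so its zeros are isolated. Hence $G(t,\cdot)=G(t/2,\cdot)*G(t/2,\cdot)$ is everywhere positive, and $J_0>0$ whenever $\mu>0$.

Let $(\calF_t)$ be the usual augmentation of the filtration of $W$. A solution to \eqref{E:SHE} is an adapted, jointly measurable, $L^2(\Omega)$-continuous field on $\R_+^*\times\R$ such that
\begin{equation}\label{E:Mild}
u(t,x)=J_0(t,x)+\iint_{[0,t]\times\R}G(t-s,x-y)\rho(u(s,y))\,W(\ud s,\ud y),
\end{equation}
where the last term is a square-integrable Walsh integral \cite{Walsh}. The next statement is \cite[Theorem 3.1 and Proposition 3.2]{CD2} for $a<2$, and \cite[Theorem 2.4 and Proposition 2.2]{CD1} for $a=2$.

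\begin{theorem}[Chen and Dalang]\label{T:CD}
For $\mu\in\calM_a^*(\R)$, equation \eqref{E:SHE} has a solution, unique up to versions. For each even $q\ge2$ and each $T>0$ there is a constant $C$ such that, on $]0,T]\times\R$,
\begin{equation}\label{E:Mom}
\Norm{u(t,x)}_q^2\le CJ_0^2(t,x)+C\int_0^t\ud s\,(t-s)^{-1/a}\,\bG(t-s)\left[1+J_0^2(s,\cdot)\right](x).
\end{equation}
\end{theorem}

We use \eqref{E:Mom} only through the following lemma, which is proved in the Appendix. Put $\gamma:=(a-1)/(4a)$.

\begin{lemma}\label{L:Mom}
Let $u$ solve \eqref{E:SHE} with $\mu\in\calM_a^*(\R)$, let $q\ge2$ be even, and let $K\subset\R_+^*\times\R$ be a compact rectangle. There is a constant $C$ such that
\begin{gather}
\bG(t-s)\left[1+\Norm{u(s,\cdot)}_q^2\right](x)\le Cs^{-1/a}\quad\text{for $(t,x)\in K$ and $0<s<t$},\label{E:Avg}\\
\Norm{u(z)}_q\le C\quad\text{and}\quad\Norm{u(z)-u(z')}_q\le C|z-z'|^\gamma\quad\text{for $z,z'\in K$}.\label{E:Inc}
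\end{gather}
If $\mu$ has a bounded Lipschitz density, taken as the value of $u(0,\cdot)$, then \eqref{E:Inc} holds on every compact rectangle in $[0,\infty[\,\times\R$.
\end{lemma}

Finally, we recall two general facts. The first is Kolmogorov's theorem \cite[Theorem 1.4.1]{Kunita}. If a field $Y$ on a compact rectangle $K\subset\R^2$ satisfies \eqref{E:Inc} with constant $M$ and with $q\gamma>2$, then it has a continuous version, and
\begin{equation}\label{E:Kol}
\E\Big[\sup_K|Y|\Big]\le C(K,q,\gamma)\,M .
\end{equation}
In particular, solutions to \eqref{E:SHE} have continuous versions. The second is Gaussian concentration in the form of \cite{Maurey}. If $\zeta$ is a standard Gaussian vector in $\R^m$ and $A\subseteq\R^m$ is closed, then
\begin{equation}\label{E:Conc}
\E\left[e^{\dist(\zeta,A)^2/4}\right]\le 1/P(\zeta\in A).
\end{equation}
This is the Pr\'ekopa--Leindler inequality for $e^{\dist(\cdot,A)^2/4}\phi$, $1_A\phi$ and $\phi$, where $\phi$ is the density of $\zeta$.

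\section{Proof of Theorem \ref{T:Weak}}\label{S:Weak}

If $\mu_1=\mu_2$, then $u_1=u_2$ by uniqueness. Otherwise Theorems \ref{T:Rep} and \ref{T:PAM} give
\[
u_2(t,x)-u_1(t,x)=\E[U(t,x)\mid W]\ge0\quad\text{a.s.}
\]
for each $(t,x)$. Almost surely this holds at all rational points, and then everywhere by continuity. \qed

\section{Proof of Theorem \ref{T:Strong}}\label{S:Strong}

We pass from one point to a rectangle by applying Kolmogorov's theorem to a negative power.

\begin{lemma}\label{L:Inf}
Let $v\ge0$ be a continuous field on a compact rectangle $K$ that satisfies \eqref{E:Inc} for every even $q$. Suppose that
\begin{equation}\label{E:Neg}
\sup_{z\in K}\E\left[v(z)^{-p}\right]\le e^{Cp^2}\quad\text{for all $p\ge1$}.
\end{equation}
Then there is a constant $C'>0$ such that $\E[(\inf_Kv)^{-p}]\le e^{C'p^2}$ for all $p\ge1$. Here $0^{-p}:=\infty$.
\end{lemma}

\begin{proof}
Fix an even $q>2/\gamma$. For $\eta>0$, let $Y=(v+\eta)^{-p}$. By the mean value theorem and the Cauchy--Schwarz inequality,
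\[
\Norm{Y(z)-Y(z')}_q\le p\,\Norm{v(z)-v(z')}_{2q}\Norm{v(z)^{-p-1}+v(z')^{-p-1}}_{2q}.
\]
Together with \eqref{E:Neg}, this shows that $Y$ satisfies \eqref{E:Inc} with a constant $e^{C''p^2}$, where $C''$ depends on neither $p$ nor $\eta$. Apply \eqref{E:Kol} and let $\eta\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Strong}]
Let $v=u_2-u_1$, which is nonnegative by Theorem \ref{T:Weak}. Take $J_0$ and $\Theta$ as in Theorem \ref{T:PAM}, with $\mu=\mu_2-\mu_1$ and $\lambda=L$. Theorem \ref{T:Rep} and the conditional Jensen inequality yield
\begin{equation}\label{E:Jensen}
\E\left[v(z)^{-p}\right]\le\E\left[U(z)^{-p}\right]\le4^{p+1}\,\Theta(z)\,e^{16\Theta(z)p^2}J_0(z)^{-p}.
\end{equation}
Let $K\subset\R_+^*\times\R$ be a compact rectangle. The function $J_0$ is continuous and positive, so it is bounded away from zero on $K$. By \eqref{E:Inc} for $U_{\sqrt2L}$, the function $\Theta$ is then bounded on $K$. Thus \eqref{E:Neg} holds, and Lemma \ref{L:Inf} gives
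\begin{equation}\label{E:Inf}
\E\Big[\big(\inf_Kv\big)^{-p}\Big]\le e^{C'p^2}\quad\text{for all $p\ge1$}.
\end{equation}
In particular, $\inf_Kv>0$ a.s. Countably many such rectangles cover $\R_+^*\times\R$.
\end{proof}

\section{Proof of Theorem \ref{T:Rates}}\label{S:Rates}

It suffices to prove \eqref{E:Inf} for $v=u$ and the given set $K$. Indeed, Markov's inequality then gives $P(\inf_Ku<\epsilon)\le\epsilon^pe^{C'p^2}$. The choice $p=|\log\epsilon|/(2C')$ yields \eqref{E:Rate} with $B=1/(4C')$ for $\epsilon\le e^{-2C'}$.

Since $\rho(0)=0$, the solution with zero data vanishes, and Section \ref{S:Strong} applies with $u_1=0$. After enlarging $K$ to a rectangle, this settles case (1).

In case (2), finitely many compact intervals in $\{f>0\}$ cover $D$, so we may assume that $D$ is one of them. For small $\eta>0$, the bounded Lipschitz function $g=(\eta-\dist(\cdot,D))_+$ satisfies $g\le f$. By Theorem \ref{T:Weak} we may replace $f$ by $g$. Then $u$ and $U_{\sqrt2L}$ satisfy \eqref{E:Inc} on $[0,T]\times D$, and
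\[
J_0(t,x)=\bE\, g(x-t^{1/a}S_1)
\]
is continuous and positive on this rectangle. Hence \eqref{E:Neg} holds for $u$ on $[0,T]\times D$: for $t>0$ it follows from \eqref{E:Jensen}, and for $t=0$ we have $u=\eta$. Lemma \ref{L:Inf} gives \eqref{E:Inf}. \qed

\section{Proof of Theorem \ref{T:Rep}}\label{S:Rep}

Let $v=u_2-u_1$ and $J_0(t,\cdot)=\bG(t)(\mu_2-\mu_1)$. Define
\[
\sigma:=\frac{\rho(u_2)-\rho(u_1)}{L\,(u_2-u_1)}\quad\text{where $v\ne0$},\qquad\sigma:=0\quad\text{elsewhere}.
\]
The field $\sigma$ is predictable, $|\sigma|\le1$, and
\begin{equation}\label{E:Lin}
v(t,x)=J_0(t,x)+L\iint_{[0,t]\times\R}G(t-s,x-y)\,v(s,y)\,\sigma(s,y)\,W(\ud s,\ud y).
\end{equation}

\medskip\noindent\textbf{Step 1.}
We construct the noise. Take a white noise $W'$ on a second space, with filtration $(\calF'_t)$. We work on the product space with the augmented product filtration. For Borel sets $A$ of finite measure, put
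\[
\widetilde W_t(A):=\iint_{[0,t]\times A}\sigma\,\ud W+\iint_{[0,t]\times A}\sqrt{1-\sigma^2}\,\ud W'.
\]
These are continuous martingales with $\langle\widetilde W(A),\widetilde W(A')\rangle_t=t\,|A\cap A'|$. By L\'evy's characterization, $\widetilde W$ is a white noise for the product filtration. The corresponding field $U$ is continuous and adapted to that filtration, and
\begin{equation}\label{E:U}
U(t,x)=J_0(t,x)+L\iint_{[0,t]\times\R}G(t-s,x-y)\,U(s,y)\left(\sigma\,\ud W+\sqrt{1-\sigma^2}\,\ud W'\right).
\end{equation}

\medskip\noindent\textbf{Step 2.}
We average over $W'$. Let $\E'$ be integration over the second factor, so that $\E'=\E[\,\cdot\mid W]$. For predictable $\Psi$ with $\E\iint\Psi^2\,\ud s\,\ud y<\infty$, the field $\E'\Psi$ has an $(\calF_t)$-predictable version, and
\begin{equation}\label{E:Proj}
\E'\iint\Psi\,\ud W=\iint(\E'\Psi)\,\ud W,\qquad\E'\iint\Psi\,\ud W'=0 .
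\end{equation}
This is immediate for $\Psi=FF'1_{]r,r']\times A}$, where $F$ and $F'$ are bounded and measurable for $\calF_r$ and $\calF'_r$ respectively. Such fields span a dense subspace, and It\^o's isometry gives the general case. Now apply $\E'$ to \eqref{E:U}. Since $\sigma$ depends on $W$ only, \eqref{E:Proj} shows that $\E'U$ also solves the linear equation \eqref{E:Lin}.

\medskip\noindent\textbf{Step 3.}
It remains to check that the two solutions agree. Let $d(s,y)=\Norm{v(s,y)-\E'U(s,y)}_2^2$ and fix $(t,x)$. By It\^o's isometry, $|\sigma|\le1$ and \eqref{E:Gbd},
\[
d(s,\cdot)\le C\int_0^s\ud r\,(s-r)^{-1/a}\,\bG(s-r)\,d(r,\cdot),\qquad0<s\le t.
\]
Hence $\varphi(s):=\bG(t-s)[d(s,\cdot)](x)$ satisfies
\begin{equation}\label{E:Gron}
\varphi(s)\le C\int_0^s\ud r\,(s-r)^{-1/a}\varphi(r),\qquad0<s\le t.
\end{equation}
By \eqref{E:Avg} for $u_1$, $u_2$ and $U$, the function $\varphi$ is integrable on $]0,t[$. Integrating \eqref{E:Gron} against $e^{-\beta s}$ gives
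\[
\int_0^t\ud s\,e^{-\beta s}\varphi(s)\le C\beta^{1/a-1}\int_0^t\ud s\,e^{-\beta s}\varphi(s).
\]
For large $\beta$ this forces $\varphi=0$ a.e. Then \eqref{E:Gron} at $s=t$ gives $d(t,x)=0$. \qed

\section{Proof of Theorem \ref{T:PAM}}\label{S:PAM}

In this section $W$ denotes the noise driving $U_\lambda$. Fix $N\ge1$ and put $\tau=2^{-N}t$. Cut $]\tau,t]\,\times\,]-N,N]$ into a grid of rectangles of size $\tau\times2^{-N}$, and let $e_1,\dots,e_m$ be their indicators, normalized in $L^2(\R^2)$. With $X_s:=x-S_{t-s}$, define two random vectors in $\R^m$ by
\[
\zeta_j:=\iint e_j\,\ud W,\qquad H_j:=\lambda\int_\tau^t\ud s\,e_j(s,X_s).
\]
The vector $\zeta$ is standard Gaussian, and $H$ is bounded. The weight $J_0(\tau,X_\tau)/J_0(t,x)$ has mean one by the semigroup property. Let $\nu$ be the law of $H$ under the probability measure with this density, and set
\[
Z(\xi):=\int\nu(\ud h)\,e^{h\cdot\xi-|h|^2/2},\qquad\xi\in\R^m .
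\]
The function $Z$ is smooth and positive, and $\E Z(\zeta)=1$. By H\"older's inequality, $\log Z$ is convex. We will use the identity
\begin{equation}\label{E:Exp}
\E\left[e^{h\cdot\zeta-|h|^2/2}\,e^{h'\cdot\zeta-|h'|^2/2}\right]=e^{h\cdot h'}.
\end{equation}

\medskip\noindent\textbf{Step 1.}
We claim that
\begin{equation}\label{E:FK}
\E\left[U_\lambda(t,x)\mid\zeta\right]=J_0(t,x)\,Z(\zeta).
\end{equation}
For $\theta\in\R^m$, let $b=\sum_j\theta_je_j$, and let $M$ be the exponential martingale of $\iint b\,\ud W$. Thus $M_s=1+\iint_{[0,s]\times\R}Mb\,\ud W$ and $M_t=e^{\theta\cdot\zeta-|\theta|^2/2}$. By \eqref{E:Mild} and It\^o's isometry, $w(s,y):=\E[U_\lambda(s,y)M_s]$ solves the deterministic equation
\[
w(s,\cdot)=J_0(s,\cdot)+\lambda\int_0^s\ud r\,\bG(s-r)\left[b(r,\cdot)\,w(r,\cdot)\right].
\]
By \eqref{E:Inc}, $w$ is bounded on the support of $b$. So the remainder after $n$ iterations of this equation is at most $C(\lambda t\sup|b|)^n/n!$, and
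\[
w(t,x)=J_0(t,x)+\sum_{n\ge1}\lambda^n\int_{\tau<s_1<\dots<s_n<t}\ud s_1\cdots\ud s_n\;
\bE\Big[J_0(s_1,X_{s_1})\prod_{i=1}^nb(s_i,X_{s_i})\Big].
\]
Since $S$ has independent increments, $J_0(s_1,X_{s_1})=\bE[J_0(\tau,X_\tau)\mid X_s,\ s_1\le s\le t]$. Summing the series and using \eqref{E:Exp}, we find
\[
\E[U_\lambda(t,x)M_t]=\bE\left[J_0(\tau,X_\tau)\,e^{\theta\cdot H}\right]=J_0(t,x)\,\E[Z(\zeta)M_t].
\]
The variables $e^{\theta\cdot\zeta}$, $\theta\in\R^m$, span a dense subspace of the square-integrable functions of $\zeta$. This proves \eqref{E:FK}.

\medskip\noindent\textbf{Step 2.}
We bound the negative moments of $Z(\zeta)$. By \eqref{E:Exp} and $1+r\le e^r$,
\begin{align*}
\E\left[Z(\zeta)^2+|\nabla Z(\zeta)|^2\right]
&=\iint\nu(\ud h)\nu(\ud h')\,(1+h\cdot h')\,e^{h\cdot h'}\\
&\le\iint\nu(\ud h)\nu(\ud h')\,e^{2h\cdot h'}\le\Theta .
\end{align*}
For the last inequality, note that replacing $\lambda$ by $\sqrt2\lambda$ multiplies $H$ by $\sqrt2$. By \eqref{E:FK} and \eqref{E:Exp}, the last integral is therefore the second moment of $\E[U_{\sqrt2\lambda}(t,x)\mid\zeta]/J_0(t,x)$.

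Consider the closed set
\[
A:=\left\{\xi\in\R^m:\ Z(\xi)\ge1/4\ \text{ and }\ |\nabla\log Z(\xi)|\le4\sqrt\Theta\right\}.
\]
Outside $A$ we have $Z\le1/4+|\nabla Z|/(4\sqrt\Theta)$, so $\E[Z(\zeta)1_{A^c}(\zeta)]\le1/2$. By the Cauchy--Schwarz inequality,
\[
1/4\le\big(\E[Z(\zeta)1_A(\zeta)]\big)^2\le\Theta\,P(\zeta\in A).
\]
The convex function $\log Z$ lies above its tangent plane at every point of $A$. Hence, for all $\xi\in\R^m$,
\[
-p\log Z(\xi)\le p\log4+4p\sqrt\Theta\,\dist(\xi,A)\le p\log4+16\Theta p^2+\tfrac14\dist(\xi,A)^2 .
\]
Now \eqref{E:Conc} gives a bound that does not depend on $N$:
\begin{equation}\label{E:ZNeg}
\E\left[Z(\zeta)^{-p}\right]\le4^{p+1}\,\Theta\,e^{16\Theta p^2}.
\end{equation}

\medskip\noindent\textbf{Step 3.}
Let $N\to\infty$. The $\sigma$-fields generated by $\zeta$ increase with $N$. Up to null sets, they generate the $\sigma$-field of the noise on $[0,t]\times\R$, for which $U_\lambda(t,x)=\lim_{s\uparrow t}U_\lambda(s,x)$ is measurable. By \eqref{E:FK} and martingale convergence, the positive variables $Z(\zeta)$ tend a.s. to $U_\lambda(t,x)/J_0(t,x)$. So $U_\lambda(t,x)\ge0$, and Fatou's lemma carries \eqref{E:ZNeg} to the limit. In particular, $U_\lambda(t,x)>0$ a.s. \qed

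\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{L:Mom}]
We first show that $\bG(t-s)[J_0^2(s,\cdot)](x)\le Cs^{-1/a}$ for $(t,x)\in K$ and $0<s<t$. If $a<2$, then \eqref{E:Gbd} gives $|J_0(s,\cdot)|\le\bG(s)|\mu|\le Cs^{-1/a}$. The quantity is thus at most $Cs^{-1/a}(\bG(t)|\mu|)(x)$, and the last factor is bounded on $K$. If $a=2$, then Minkowski's inequality and $G^2(s,\cdot)\le Cs^{-1/2}G(s,\cdot)$ give
\[
\bG(t-s)[J_0^2(s,\cdot)](x)\le Cs^{-1/2}\left(\int_\R|\mu|(\ud y)\,G(t,x-y)^{1/2}\right)^2,
\]
and the integral is again bounded on $K$.

Now apply $\bG(t-s)$ to \eqref{E:Mom} at time $s$. By the semigroup property, the left side of \eqref{E:Avg} is at most
\[
Cs^{-1/a}+C\int_0^s\ud r\,(s-r)^{-1/a}r^{-1/a}\le Cs^{-1/a}.
\]

For \eqref{E:Inc} it is enough to bound the increments, since $\Norm{u(z)}_q$ is finite at each point. As $J_0$ is Lipschitz on $K$, we only need to treat $I=u-J_0$. Let $z=(t,x)$ and $z'=(t',x')$ with $t\le t'$. Put $G(r,\cdot)=0$ for $r\le0$, and
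\[
\Delta(s):=\sup_{y\in\R}|G(t'-s,x'-y)-G(t-s,x-y)|.
\]
The square of the difference of these two kernels is at most $\Delta(s)$ times their sum. So the Burkholder--Davis--Gundy and Minkowski inequalities, the linear growth of $\rho$, and \eqref{E:Avg} give
\[
\Norm{I(z)-I(z')}_q^2\le C\int_0^{t'}\ud s\,s^{-1/a}\Delta(s).
\]
By \eqref{E:Gbd}, $\Delta(s)\le C(t'-s)^{-1/a}$ for $t\le s<t'$, while for $s<t$,
\[
\Delta(s)\le C(t-s)^{-1/a}\min\left(1,\frac{|z-z'|}{t-s}\right)\le C(t-s)^{-1/a-2\gamma}|z-z'|^{2\gamma}.
\]
Since $1/a+2\gamma<1$ and $t$ is bounded away from zero on $K$, the integral is at most $C|z-z'|^{2\gamma}$.

Finally, suppose that $\mu$ has a bounded Lipschitz density $g$. By \eqref{E:Mom}, $\Norm{u}_q$ is bounded on $[0,T]\times\R$. The factor $s^{-1/a}$ in the last integral can then be dropped, and the bound on the increments of $I$ holds down to $t=0$. Moreover, $J_0(t,x)=\bE\,g(x-t^{1/a}S_1)$ is Lipschitz in $x$ and H\"older of order $1/a>\gamma$ in $t\ge0$.
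\end{proof}

\end{document}
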